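\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}[conjecture]{Theorem}
\newtheorem{lemma}[conjecture]{Lemma}
\newtheorem{corollary}[conjecture]{Corollary}

\newcommand{\Bn}{\mathcal{B}(n)}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathbf{F}}

\begin{document}

\parindent = 0cm
\parskip = .3cm

\title{Dimension-free bounds for the width of downsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How small can the width of a downset of given size be, if its ground set is arbitrary? We show that every downset with $2^n$ members contains an antichain of size $\binom{n}{\lfloor n/2\rfloor}$. A conjecture of Duffus, Howard and Leader, and of Goldwasser, says that initial segments of the binary order minimize the width. We obtain it exactly when the size is a power of two, and asymptotically for all sizes.

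Our main tool is a weighted Dilworth-type theorem: every convex family decomposes optimally into chains whose weights are at least as log-concave as binomial coefficients. It also yields the asymptotic minimum width of a convex family of given size, and a complete proof of the conjecture of Duffus, Howard and Leader on heavy families.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Write $\Bn$ for the family of all subsets of $[n]=\{1,\ldots,n\}$. A finite family $\C$ of finite sets is a {\it downset} if it is closed under taking subsets, and is {\it convex} if it contains every set lying between two of its members. Its {\it width} $w(\C)$ is the size of its largest antichain. Put
$$\beta_n=\binom{n}{\lfloor n/2\rfloor}2^{-n}.$$
Daykin and Frankl \cite{DF} conjectured that $w(\C)\ge\beta_n|\C|$ for every convex $\C\subseteq\Bn$. A proof, generated by a language model, was recently verified and communicated by Williams \cite{W}. This bound deteriorates as the ground set grows. For downsets, Duffus, Howard and Leader proposed one that involves the size alone; they report that Goldwasser made the same conjecture. Let $\I(d)$ consist of the first $d$ sets in the {\it binary order}, in which $A$ precedes $B$ when $\max(A\triangle B)\in B$.

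\begin{conjecture}[{\cite[Conjecture 8]{DHL}}]\label{c:binary}
Every downset $\D$ of size $d$ satisfies $w(\D)\ge w(\I(d))$.
\end{conjecture}

Our first aim is to show that, on any ground set,
$$w(\D)\ \ge\ \beta_n|\D|\qquad\text{for every downset $\D$ with }|\D|\le 2^n$$
(Theorem \ref{T:downset}). So for downsets the hypothesis $\D\subseteq\Bn$ in the Daykin--Frankl inequality can be weakened to $|\D|\le|\Bn|$. This proves Conjecture \ref{c:binary} for $d=2^n$, where we also show that the cube is the only minimizer. For every other $d$ it proves the conjecture up to a factor $1+O(1/\log d)$ (Corollary \ref{C:asymp}). We have not been able to remove that factor, and the exact conjecture remains open for general $d$.

For arbitrary nonempty convex families we prove that
$$\frac{|\C|}{w(\C)}\ \le\ \sqrt{\frac{\pi}{2}\log_2|\C|}+5$$
(Theorem \ref{T:convex}). Apart from the additive constant, this is best possible for every value of $|\C|$.

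We also settle the other conjecture made in \cite{DHL}. A family of $r$-sets is {\it heavy} if it is a largest antichain in the downset that it generates. Conjecture 12 of \cite{DHL} bounds the size of that downset, the extremal examples being disjoint copies of the family of all $r$-subsets of a $(2r-1)$-set. It was proved there for $r\le3$, and within a factor of order $\sqrt r$ in general. We prove it for all $r$, in a stronger level-by-level form (Theorem \ref{T:heavy}).

All of these results come from one decomposition. Duffus, Howard and Leader \cite[Theorem 10]{DHL} partitioned each convex family $\C$ into $w(\C)$ chains that skip no levels. This is related to a theorem of Lehman and Ron \cite{LR}, and Bastide, Groenland, Jacob and Johnston \cite{BGJJ} found a common generalization. These results do not control the lengths of the chains, which is what a lower bound on the width requires. We obtain such control by allowing the chains to carry weights (Theorem \ref{T:decomp}). The same argument gives the unweighted partition as well.

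Section \ref{S:decomp} contains the decomposition theorem. We apply it to downsets in Section \ref{S:downsets}, to convex families in Section \ref{S:convex}, and to heavy families in Section \ref{S:heavy}.

We write $\C_k$ and $\C_{\le s}$ for the members of $\C$ of size $k$ and of size at most $s$, and $X\prec Y$ when $X\subset Y$ and $|Y|=|X|+1$. The {\it graph between} two families on consecutive levels has the pairs $X\prec Y$ as its edges. The {\it shadow} $\partial\T$ consists of all $X$ with $X\prec Y$ for some $Y\in\T$. For general background see \cite{BB}.

\section{Weighted Dilworth Decompositions of Convex Sets}\label{S:decomp}

A maximal chain of a convex family $\C$ runs from a minimal member to a maximal member without skipping a level. A {\it weighted chain} is a function $f:\C\to[0,\infty)$ whose support is a maximal chain. We write $f_k$ for the weight of the $k$-set of this chain, with $f_k=0$ if there is none, and we put $|f|=\sum_k f_k$.

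\begin{theorem}\label{T:decomp}
Every nonempty convex family $\C$ has a finite collection $\F$ of weighted chains with the following properties.
\begin{enumerate}
\item[(a)] For every $X\in\C$ we have $\sum_{f\in\F}f(X)=1$.
\item[(b)] For every $s\ge0$ we have $\sum_{f\in\F}\max_{k\le s}f_k=w(\C_{\le s})$. In particular, $\sum_{f\in\F}\max_k f_k=w(\C)$.
\item[(c)] If $f\in\F$ and $f_{k-1},f_k>0$, then
$$(k+1)\,\frac{f_{k+1}}{f_k}\ \le\ k\,\frac{f_k}{f_{k-1}}-1 .$$
\item[(d)] If $f\in\F$ and $f_{k-1},f_k>0$, then some nonempty $\T\subseteq\C_k$ satisfies $|\T|\ge (f_k/f_{k-1})\,|\C\cap\partial\T|$.
\end{enumerate}
\end{theorem}

For $\C=\Bn$ one may take all $n!$ maximal chains, each with $f_k=\binom nk/n!$, and then (c) holds with equality. By (a) and (b), any bound on $|f|/\max_kf_k$ that holds throughout $\F$ is also a bound on $|\C|/w(\C)$. This is how the theorem will be used.

We need three lemmas. Call a bipartite graph with nonempty parts $L$ and $U$ {\it balanced} if its edges can be given nonnegative weights that sum to $1/|L|$ at each vertex of $L$ and to $1/|U|$ at each vertex of $U$. By the weighted form of Hall's theorem, this is equivalent to the normalized matching condition, that $|N(T)|/|L|\ge|T|/|U|$ for all $T\subseteq U$. It is also equivalent to the same condition with the parts interchanged. The first lemma is the well-known principal partition of a bipartite graph (see \cite{F}), and we include its short proof.

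\begin{lemma}\label{L:blocks}
For every finite bipartite graph with parts $L$ and $U$ there is a function $\rho:L\cup U\to[0,\infty]$ such that:
\begin{enumerate}
\item[(i)] the vertices of value $0$ are the isolated vertices of $L$, and those of value $\infty$ are the isolated vertices of $U$;
\item[(ii)] for each other value $t$ taken by $\rho$, the vertices of value $t$ induce a balanced graph, called a \emph{block}, with $t$ times as many vertices in $U$ as in $L$;
\item[(iii)] $\rho(x)\ge\rho(y)$ for every edge $xy$ with $x\in L$ and $y\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assign values to the isolated vertices as in (i), and delete them. If anything remains, let $t$ be the maximum of $|T|/|N(T)|$ over nonempty $T\subseteq U$, and let $T$ be a largest set attaining it. Then $T\cup N(T)$ induces a balanced graph. Give these vertices the value $t$ and delete them.

By the choice of $T$, every nonempty $T'\subseteq U- T$ satisfies $|T'|<t\,|N(T')- N(T)|$. Also, the remaining vertices of $L$ have lost no neighbors. So the remaining graph has no isolated vertices, and repeating the procedure assigns to it only values smaller than $t$. An edge joining it to the deleted block has an end in $N(T)$, which gives (iii).
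\end{proof}

The next lemma is the heart of the matter. If $X\prec Y\prec Z$, then exactly one other set $Y'$ satisfies $X\prec Y'\prec Z$. This exchange is used in \cite{LR}, \cite{DHL} and \cite{BGJJ} to compare degrees. We apply it instead to a flow, which we choose, as in matrix scaling, to have maximum entropy.

\begin{lemma}\label{L:three}
Let $\X,\Y,\Z$ be families on three consecutive levels, of sizes $a,b,c>0$, whose union is convex. Suppose that the graph between $\X$ and $\Y$ and the graph between $\Y$ and $\Z$ are balanced, and have $e_-$ and $e_+$ edges respectively. Then
$$\frac1{b^2}\ \le\ \Big(\frac1a-\frac1{e_-}\Big)\Big(\frac1c-\frac1{e_+}\Big).$$
\end{lemma}

\begin{proof}
By a {\it flow} we mean a nonnegative weighting $\phi$ of the edges of both graphs that sums to $1/a$ at each member of $\X$, sums to $1/c$ at each member of $\Z$, and satisfies
$$\sum_{X\prec Y}\phi(X,Y)=\sum_{Z\succ Y}\phi(Y,Z)\qquad\text{for each }Y\in\Y.$$
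Denote this common value by $\lambda(Y)$. It is not prescribed, but $\sum_Y\lambda(Y)=1$. Flows exist because both graphs are balanced, and they form a compact set. Choose one that minimizes the sum of $\phi\ln\phi$ over all edges, where $0\ln0=0$.

Consider a path $X\prec Y\prec Z$ from $\X$ to $\Z$. By convexity the other intermediate set $Y'$ lies in $\Y$. We claim that
\begin{equation}\label{e:square}
\phi(X,Y)\,\phi(Y,Z)=\phi(X,Y')\,\phi(Y',Z).
\end{equation}
If not, we may suppose that the left side is the larger. For small $\varepsilon>0$, subtracting $\varepsilon$ from both weights on the left and adding it to both weights on the right gives another flow. The derivative of $\sum\phi\ln\phi$ with respect to $\varepsilon$ is
$$\ln\frac{(\phi(X,Y')+\varepsilon)(\phi(Y',Z)+\varepsilon)}{(\phi(X,Y)-\varepsilon)(\phi(Y,Z)-\varepsilon)},$$
which is negative for all small $\varepsilon>0$. This contradicts minimality and proves (\ref{e:square}).

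Summing over all such paths, and using (\ref{e:square}) and the Cauchy--Schwarz inequality, we get
\begin{align*}
\frac1b\ \le\ \sum_{Y}\lambda(Y)^2&=\sum_{\text{paths}}\phi(X,Y)\phi(Y,Z)\\
&=\sum_{\text{paths}}\sqrt{\phi(X,Y)\phi(X,Y')}\,\sqrt{\phi(Y,Z)\phi(Y',Z)}\\
&\le\Big(\sum_{\text{paths}}\phi(X,Y)\phi(X,Y')\Big)^{1/2}\Big(\sum_{\text{paths}}\phi(Y,Z)\phi(Y',Z)\Big)^{1/2}.
\end{align*}
A path is determined by $(X,Y,Y')$, since $Z=Y\cup Y'$, and always $Y\ne Y'$. So the first sum in the last line is at most
$$\sum_{X}\Big(\sum_{Y\succ X}\phi(X,Y)\Big)^2-\sum_{X\prec Y}\phi(X,Y)^2\ \le\ \frac1a-\frac1{e_-},$$
where we used that the $e_-$ weights $\phi(X,Y)$ sum to $1$. In the same way the second sum is at most $1/c-1/e_+$.
\end{proof}

Now let $\C$ be convex, and apply Lemma \ref{L:blocks} to the graph between $L=\C_{k-1}$ and $U=\C_k$ for every $k$. Each $Y\in\C_k$ receives two values: $\rho^-(Y)$ from the graph between $\C_{k-1}$ and $\C_k$, and $\rho^+(Y)$ from the graph between $\C_k$ and $\C_{k+1}$. We have $\rho^-(Y)=\infty$ exactly when $Y$ is minimal in $\C$, and $\rho^+(Y)=0$ exactly when $Y$ is maximal. Moreover,
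\begin{equation}\label{e:edge}
\rho^+(X)\ge\rho^-(Y)\qquad\text{whenever }X\prec Y\text{ in }\C.
\end{equation}
The blocks below a level need not line up with the blocks above it. The following lemma overcomes this.

\begin{lemma}\label{L:extract}
Let $Y_0\in\C_k$ be neither minimal nor maximal in $\C$. Then there are $\X\subseteq\C_{k-1}$, $\Y\subseteq\C_k$ and $\Z\subseteq\C_{k+1}$ satisfying the hypotheses of Lemma \ref{L:three}, with
$$b/a\le\rho^-(Y_0)\qquad\text{and}\qquad c/b\ge\rho^+(Y_0).$$
\end{lemma}

\begin{proof}
Put $\sigma=\rho^-(Y_0)$ and $\tau=\rho^+(Y_0)$; both are positive and finite. Call a triple $(\X,\Y,\Z)$ of subfamilies of these three levels {\it admissible} if its union is convex, $\Y\neq\emptyset$, and every $\A\subseteq\Y$ has at least $|\A|/\sigma$ neighbors in $\X$ and at least $\tau|\A|$ neighbors in $\Z$. One admissible triple is
\begin{gather*}
\X=\{X\in\C_{k-1}:\rho^+(X)\le\sigma\},\qquad \Z=\{Z\in\C_{k+1}:\rho^-(Z)\ge\tau\},\\
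\Y=\{Y\in\C_k:\rho^-(Y)\le\sigma\text{ and }\rho^+(Y)\ge\tau\}.
\end{gather*}
Indeed, $Y_0\in\Y$, and convexity follows from that of $\C$ together with (\ref{e:edge}). For each of the two bounds on neighbors, split $\A$ among the blocks of the relevant graph and use that these blocks are disjoint and balanced.

Now take an admissible triple with $|\X|+|\Y|+|\Z|$ minimum. The choice $\A=\Y$ gives the two required inequalities, so it remains to show that both graphs are balanced.

The graph between $\Y$ and $\Z$ has no isolated vertex in $\Y$, by admissibility, and none in $\Z$, by minimality. Apply Lemma \ref{L:blocks} to it with $L=\Y$ and $U=\Z$, and let $\Y'\cup\Z'$ be the block of largest value. This value is at least $|\Z|/|\Y|\ge\tau$. By (iii), every neighbor in $\Y$ of a member of $\Z'$ lies in $\Y'$, so $\X\cup\Y'\cup\Z'$ is convex. Hence $(\X,\Y',\Z')$ is admissible, and by minimality the block is the whole graph. The same argument, with $L=\Y$, $U=\X$ and $1/\sigma$ in place of $\tau$, shows that the other graph is balanced.
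\end{proof}

\begin{proof}[Proof of Theorem \ref{T:decomp}]
We proceed in three steps.

{\bf (A)} Every non-minimal $Y\in\C_k$ satisfies $(k+1)\rho^+(Y)\le k\rho^-(Y)-1$.

A $k$-set has only $k$ subsets of size $k-1$, and blocks have no isolated vertices, so $\rho^-(Y)\ge1/k$. This deals with maximal $Y$. Otherwise take the families given by Lemma \ref{L:extract}. Since $e_-\le kb$ and $e_+\le(k+1)c$, Lemma \ref{L:three} gives
$$\frac1{b^2}\le\Big(\frac1a-\frac1{kb}\Big)\frac{k}{(k+1)c}.$$
This rearranges to $(k+1)c/b\le kb/a-1$, and {\bf (A)} follows.

In particular, $\rho^-(Y)>\rho^+(Y)$ for every $Y\in\C$. Any two comparable members of $\C$ are joined by a chain in $\C$ that skips no level, so (\ref{e:edge}) extends to
\begin{equation}\label{e:mono}
\rho^+(X)\ge\rho^-(Y)\qquad\text{whenever }X\subsetneq Y\text{ in }\C.
\end{equation}

{\bf (B)} There is a collection $\F$ satisfying (a) such that, for consecutive members $X\prec Y$ of the chain of any $f\in\F$,
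\begin{equation}\label{e:ratio}
f(Y)/f(X)=\rho^+(X)=\rho^-(Y).
\end{equation}

We adapt the usual passage from normalized matchings to regular coverings by chains (see \cite{K}). Rescale the weightings that show the blocks to be balanced, and give weight $0$ to edges that lie in no block. We obtain edge weights $p$ with
$$\sum_{X\prec Y}p(X,Y)=1\quad(Y\text{ not minimal}),\qquad\sum_{Y\succ X}p(X,Y)=\rho^+(X).$$
Define a random walk downward by moving from $Y$ to $X$ with probability $p(X,Y)$ until a minimal set is reached. Define a random walk upward by moving from $X$ to $Y$ with probability $p(X,Y)/\rho^+(X)$ until a maximal set is reached.

For each maximal chain $X_i\prec\cdots\prec X_j$, with $|X_k|=k$, all of whose edges have positive weight, put into $\F$ the weighted chain
$$f(X_k)=\prod_{h=i}^{j-1}p(X_h,X_{h+1})\Big/\prod_{h=k}^{j-1}\rho^+(X_h)\qquad(i\le k\le j).$$
This is the probability that the two walks, run independently from $X_k$, trace out the chain. Hence (a) holds. The formula gives the first equality in (\ref{e:ratio}), and the second holds because each edge of the chain lies in a block. This proves {\bf (B)}.

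Property (c) follows from {\bf (A)} and (\ref{e:ratio}). For (d), take $\T$ to be the upper part of the block of largest value between $\C_{k-1}$ and $\C_k$. By Lemma \ref{L:blocks}(iii), the lower part of this block is $\C\cap\partial\T$, and its value is at least $f_k/f_{k-1}$ by (\ref{e:ratio}).

{\bf (C)} The collection $\F$ satisfies (b).

An antichain $\A\subseteq\C_{\le s}$ meets each chain at most once, so (a) gives $|\A|\le\sum_f\max_{k\le s}f_k$. For the reverse inequality, let
$$\W_s=\{X\in\C_{\le s}:\ \rho^-(X)\ge1,\ \text{and either }\rho^+(X)<1\text{ or }|X|=s\}.$$
This is an antichain by (\ref{e:mono}). Suppose that the chain of $f$ meets $\C_{\le s}$. Its first member has $\rho^-=\infty$, so it has a last member $X$ with $|X|\le s$ and $\rho^-(X)\ge1$. By (\ref{e:ratio}), $X\in\W_s$. Since the ratios in (\ref{e:ratio}) decrease along the chain, $f(X)=\max_{k\le s}f_k$. Therefore $\sum_f\max_{k\le s}f_k\le|\W_s|\le w(\C_{\le s})$.
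\end{proof}

To recover the partition of \cite[Theorem 10]{DHL}, choose in each block a matching that covers its smaller part. These matchings partition $\C$ into chains that skip no level. The first member of each chain has $\rho^-\ge1$, the last has $\rho^+<1$, and consecutive members $X\prec Y$ have $\rho^+(X)=\rho^-(Y)$. So each chain meets the antichain $\{X:\rho^-(X)\ge1>\rho^+(X)\}$, and there are exactly $w(\C)$ chains.

\section{Downsets of Small Width}\label{S:downsets}

Our goal in this section is the following.

\begin{theorem}\label{T:downset}
Let $n\ge1$, and let $\D$ be a downset on any ground set. If $|\D|\le2^n$, then $w(\D)\ge\beta_n|\D|$. If $|\D|\ge2^n$, then $w(\D)\ge\binom n{\lfloor n/2\rfloor}$, with equality only when $\D$ is the power set of an $n$-set.
\end{theorem}

It costs nothing to let $n$ be real, or to restrict the sizes of the sets in the antichain. For real $x\ge0$ put
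$$S(x)=\sum_{k=0}^{\lceil x\rceil}\binom xk ,$$
so that $S(n)=2^n$ for integers $n$. Theorem \ref{T:downset} follows from the case $y=n$, $s=\lceil n/2\rceil$ of the next result.

\begin{theorem}\label{T:real}
Let $s\ge1$ be an integer, and let $y$ be a real number with $y=2s-1$ or $y\ge2s$. Then every downset $\D$ satisfies
$$w(\D_{\le s})\ \ge\ \binom ys\min\Big\{1,\frac{|\D|}{S(y)}\Big\}.$$
If $y=n$ is an integer and $|\D|\ge2^n$, then equality holds only when $\D$ is the power set of an $n$-set.
\end{theorem}

We use Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31]{L}: if $\T$ is a family of $\binom zs$ sets of size $s$, where $z\ge s$ is real, then $|\partial\T|\ge\binom z{s-1}$. We also need some facts about the ratio
$$R_t(x)=S(x)\Big/\binom xt\qquad(t\ge1,\ x\ge2t-1).$$

\begin{lemma}\label{L:R}
Let $s$ and $y$ be as in Theorem \ref{T:real}. Then $R_s(x)\le R_s(y)$ for $2s-1\le x\le y$. If $1\le t<s$ and $2t-1\le x<2t+1$, then $R_t(x)<R_s(y)$.
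\end{lemma}

\begin{proof}
Writing $u_+=\max\{u,0\}$, we have
\begin{equation}\label{e:R}
R_t(x)=\sum_{k=0}^{t-1}\ \prod_{j=k}^{t-1}\frac{j+1}{x-j}\ +\ \sum_{k\ge t}\ \prod_{j=t}^{k-1}\frac{(x-j)_+}{j+1}.
\end{equation}
A product of nonnegative convex functions is convex if they are all nonincreasing or all nondecreasing. So every term is convex, and the term with $k=t-1$ is strictly convex. Thus $R_t$ is strictly convex.

Now $R_t(2t-1)=R_t(2t)$, because $\binom{2t}t=2\binom{2t-1}t$. Hence $R_t$ is at most this common value on $[2t-1,2t]$, and is strictly increasing on $[2t,\infty)$. This gives the first assertion. Since also $R_t(2t+1)=R_{t+1}(2t+1)$, the second follows from
\[R_t(x)<R_t(2t+1)=R_{t+1}(2t+1)\le\cdots\le R_s(2s-1)\le R_s(y).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:real}]
The result is trivial if $|\D|\le1$, so assume that $|\D|\ge2$ and take $\F$ from Theorem \ref{T:decomp}. The chain of any $f\in\F$ runs from $\emptyset$ to a set of some size $m\ge1$. For $0\le k\le m$ define $x_k=x_k(f)$ by
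\begin{equation}\label{e:x}
\frac{f_{k+1}}{f_k}=\frac{x_k-k}{k+1}.
\end{equation}
Property (c) says exactly that
\begin{equation}\label{e:dec}
x_0\ge x_1\ge\cdots\ge x_m=m.
\end{equation}

Suppose first that some $f$ has $f_s>0$ and $x_{s-1}>y$. By (d), there is a nonempty $\T\subseteq\D_s$ with $|\T|/|\partial\T|>(y-s+1)/s$. Write $|\T|=\binom zs$ with $z\ge s$. Lov\'asz's theorem gives $|\T|/|\partial\T|\le(z-s+1)/s$, so $z>y$. Then $w(\D_{\le s})\ge|\T|>\binom ys$, and we are done. So assume that there is no such $f$.

{\bf Claim.} Every $f\in\F$ satisfies $|f|\le R_s(y)\max_{k\le s}f_k$.

Let $t\le s$ be the largest index at which this maximum is attained. We have $t\ge1$, because $f_1/f_0=x_0\ge1$. From $f_t\ge f_{t-1}$ we get $x_{t-1}\ge2t-1$. Consider any $x\ge2t-1$ with $x_t\le x\le x_{t-1}$. By (\ref{e:x}) and (\ref{e:dec}),
$$f_j\le\frac{j+1}{x-j}\,f_{j+1}\quad(j<t),\qquad f_{j+1}\le\frac{(x-j)_+}{j+1}\,f_j\quad(j\ge t).$$
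Thus each $f_k/f_t$ is at most the term with index $k$ in (\ref{e:R}), and so
\begin{equation}\label{e:sum}
|f|\le R_t(x)f_t.
\end{equation}
If $t=s$, take $x=x_{s-1}$, which is at most $y$. If $t<s$, then $f_{t+1}<f_t$, so $x_t<2t+1$, and we take $x=\max\{x_t,2t-1\}$. In both cases Lemma \ref{L:R} proves the Claim, and the inequality is strict if $t<s$.

Summing over $\F$ and using (a) and (b), we obtain $|\D|\le R_s(y)\,w(\D_{\le s})$. This is the required bound.

Finally, suppose that $y=n$ is an integer, $|\D|\ge2^n$ and $w(\D_{\le s})=\binom ns$. Then $|\D|=2^n$, and the Claim is an equality for every $f$. So each $f$ has $t=s$, and (\ref{e:sum}) is an equality term by term. In other words, $f_k=f_s\binom xk/\binom xs$ for $0\le k\le\lceil x\rceil$, where $x=x_{s-1}(f)\le n$. Also $\sum_ff_s=\binom ns$, by (b). Hence
$$1=\sum_{f}f_0=\sum_f f_s\Big/\binom{x_{s-1}(f)}{s}\ \ge\ \sum_ff_s\Big/\binom ns=1 .$$
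It follows that $x_{s-1}(f)=n$, and so $f_n>0$, for every $f$. Thus $\D$ contains an $n$-set. Being a downset of size $2^n$, it is the power set of that set.
\end{proof}

Since $\I(2^n)=\Bn$, Conjecture \ref{c:binary} holds for powers of two. For other sizes we lose only a lower-order term.

\begin{corollary}\label{C:asymp}
Every downset $\D$ of size $d\ge2$ satisfies
$$w(\I(d))\le\big(1+O(1/\log d)\big)\,w(\D).$$
Both $w(\I(d))$ and the minimum width of a downset of size $d$ are
$$\big(1+O(1/\log d)\big)\,d\,\sqrt{\frac{2}{\pi\log_2d}}.$$
\end{corollary}

\begin{proof}
Let $n=\lceil\log_2d\rceil$, so that $w(\D)\ge\beta_nd$ by Theorem \ref{T:downset}. If $d=\sum_i2^{k_i}$ is the binary expansion of $d$, then $\I(d)$ splits into copies of the lattices $\mathcal B(k_i)$. By Sperner's theorem, $w(\I(d))\le\sum_i2^{k_i}\beta_{k_i}$. The ratio $\beta_k/\beta_{k+1}$ is $1$ for odd $k$ and $(k+2)/(k+1)$ for even $k$, so $\beta_k\le\beta_n(n+1)/(k+1)$ for $k\le n$. Therefore
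$$w(\I(d))\le\beta_n\Big(d+\sum_{k<n}2^k\,\frac{n-k}{k+1}\Big)=\big(1+O(1/n)\big)\beta_nd.$$
Stirling's formula gives $\beta_n=(1+O(1/n))\sqrt{2/(\pi n)}$, which completes the proof.
\end{proof}

\section{Convex Sets of Small Width}\label{S:convex}

A small convex family may consist of very large sets, and then property (c) says little. Lemma \ref{L:three} nevertheless gives the following bound.

\begin{theorem}\label{T:convex}
Every nonempty convex family $\C$, on any ground set, satisfies
$$\frac{|\C|}{w(\C)}\ \le\ \sqrt{\frac\pi2\log_2|\C|}+5.$$
\end{theorem}

By Corollary \ref{C:asymp}, the left side is $\sqrt{(\pi/2)\log_2d}+o(1)$ for $\C=\I(d)$. So initial segments of the binary order have asymptotically minimum width even among convex families.

We have to bound $e_-$ and $e_+$ in terms of size alone. The edge-isoperimetric inequality (see \cite{BB}) says that $m$ sets span at most $\frac12m\log_2m$ edges of the cube. By adding a correction term to its usual inductive proof, we gain a factor of about two when the sets lie on two levels.

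\begin{lemma}\label{L:edges}
Suppose that two families on consecutive levels have $m\le2^\ell$ members in all, where $\ell>0$ is real. Then the graph between them has at most $(\ell+\sqrt\ell)\,m/4$ edges.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. Suppose that there are $a$ lower sets and $b$ upper sets, with $m=a+b\ge1$. We show by induction on $m$ that the number of edges is at most
$$E(a,b)=\frac{1+\varepsilon}4\,m\log_2m+\frac{ab}{4\varepsilon m}.$$
Since $ab\le m^2/4$, the choice $\varepsilon=1/(2\sqrt\ell)$ then gives the lemma.

The case $m=1$ is trivial. If $m\ge2$, choose a point lying in some but not all of the sets. Let $a_1$ lower sets and $b_1$ upper sets contain it, and let $a_0$ and $b_0$ count the others. Put
$$m_j=a_j+b_j,\qquad\mu=\frac{m_0m_1}m,\qquad\delta=\frac{a_0}{m_0}-\frac{a_1}{m_1}.$$
The edges joining a set without the point to a set with it form a matching, of size $e'\le\min\{a_0,b_1\}$. So
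$$\frac{e'}\mu=\frac{e'}{m_0}+\frac{e'}{m_1}\le\frac{a_0}{m_0}+\frac{b_1}{m_1}=1+\delta\le1+\varepsilon+\frac{\delta^2}{4\varepsilon}.$$
The standard bound $H(q)\ge4q(1-q)$ for the binary entropy function gives
$$m\log_2m-m_0\log_2m_0-m_1\log_2m_1=mH(m_0/m)\ge4\mu,$$
and direct calculation gives
$$\frac{ab}m-\frac{a_0b_0}{m_0}-\frac{a_1b_1}{m_1}=\mu\delta^2.$$
Hence $E(a,b)\ge E(a_0,b_0)+E(a_1,b_1)+e'$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:convex}]
We may assume that $\ell=\log_2|\C|\ge1$. Put $M=\ell+\sqrt\ell$ and $\kappa=4/(M+1)$. We first show that
\begin{equation}\label{e:gap}
\ln\rho^-(Y)-\ln\rho^+(Y)\ge\kappa
\end{equation}
for every $Y\in\C$ that is neither minimal nor maximal.

Take the families given by Lemma \ref{L:extract}, and let $\theta=\ln\big(b^2/(ac)\big)$. The left side of (\ref{e:gap}) is at least $\theta$. By Lemma \ref{L:three} we have $\exp(-\theta)\le(1-a/e_-)(1-c/e_+)$, where both factors are nonnegative. Together with Lemma \ref{L:edges}, this gives
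$$\theta\ \ge\ \frac a{e_-}+\frac c{e_+}\ \ge\ \frac4M\Big(\frac a{a+b}+\frac c{b+c}\Big).$$
In particular $\theta>0$. The function $\psi(u)=1/(1+\exp(-u))$ has derivative at most $1/4$, so
$$\frac a{a+b}+\frac c{b+c}=1-\Big(\psi\big(\ln\tfrac bc\big)-\psi\big(\ln\tfrac ab\big)\Big)\ge1-\frac\theta4.$$
Thus $M\theta\ge4-\theta$, which proves (\ref{e:gap}).

Now let $f$ be one of the weighted chains constructed in Section \ref{S:decomp}, and let $f_t$ be its largest weight. By (\ref{e:ratio}) and (\ref{e:gap}), the second differences of $\ln f_k$ along the chain are at most $-\kappa$. So for $i\ge1$,
$$f_{t\pm i}\le f_t\exp\big(-\kappa i(i-1)/2\big)\le f_t\exp\big(-\kappa(i-1)^2/2\big).$$
It follows that
$$\frac{|f|}{f_t}\le3+2\int_0^\infty\exp(-\kappa u^2/2)\,du=3+\sqrt{\frac\pi2(M+1)}\le3+\sqrt{\frac\pi2}\,\big(\sqrt\ell+1\big).$$
The right side is less than $\sqrt{\pi\ell/2}+5$. Properties (a) and (b) now give the theorem.
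\end{proof}

\section{The Downset Generated by a Heavy Family}\label{S:heavy}

Duffus, Howard and Leader showed that a heavy family of $t$ sets of size $r$ generates a downset with at most $t(r/3+4\sqrt r)$ members \cite[Proposition 13]{DHL}. Their Conjecture 12 is the bound (\ref{e:heavy}) below, which has order $t\sqrt r$.

\begin{theorem}\label{T:heavy}
Let $\D$ be the downset generated by a heavy family of $t$ sets of size $r$, where $r,t\ge1$. Then $|\D_k|/\binom{2r-1}k$ is nondecreasing in $k$ for $0\le k\le r$. In particular,
\begin{equation}\label{e:heavy}
|\D|\ \le\ \left(\frac{2^{2r-2}-1}{\binom{2r-1}r}+1\right)t+1 .
\end{equation}
\end{theorem}

\begin{proof}
Take $\F$ from Theorem \ref{T:decomp}. Every maximal chain of $\D$ runs from $\emptyset$ to an $r$-set. By (a), (b) and heaviness,
$$t=\sum_{f}f_r\le\sum_f\max_kf_k=w(\D)=t.$$
So every $f\in\F$ has $f_r\ge f_{r-1}$. In the notation of (\ref{e:x}) this says that $x_{r-1}\ge2r-1$, and (\ref{e:dec}) then gives $x_k\ge2r-1$ for all $k<r$. That is,
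$$(k+1)f_{k+1}\ge(2r-1-k)f_k\qquad(0\le k<r).$$
Summing over $\F$ yields $(k+1)|\D_{k+1}|\ge(2r-1-k)|\D_k|$, which is the first assertion. Since $|\D_0|=1$ and $|\D_r|=t$, we conclude that
$$|\D|\le1+\frac t{\binom{2r-1}r}\sum_{k=1}^r\binom{2r-1}k .$$
The sum equals $2^{2r-2}-1+\binom{2r-1}r$, and (\ref{e:heavy}) follows.
\end{proof}

As observed in \cite{DHL}, equality in (\ref{e:heavy}) is attained whenever $\binom{2r-1}r$ divides $t$, by taking all the $r$-subsets of several disjoint $(2r-1)$-sets.

\end{document}
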